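# Exact Regge trajectories in Einstein–dilaton AdS / QCD backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the soft wall model with a scale dependent anomalous dimension from exact AdS to backgrounds that solve the Einstein–dilaton equations. On these backgrounds we give the anomalous dimensions that make the leading meson and baryon trajectories exactly linear, for any number of constituents. We then find how many trajectories can be linear when the metric, the dilaton and the anomalous dimension are all unknown, provided they do not oscillate in the infrared. Two linear spin 1/2 trajectories force exact AdS and a quadratic anomalous dimension. Three linear integer spin trajectories are necessarily parallel, and force either AdS or a single linear dilaton geometry, whose spectrum we obtain exactly.

## 1. Introduction

Light hadrons lie close to straight Regge trajectories, and this pattern guides the construction of most Bottom-Up models of QCD. Vega and Schmidt [1, 2] gave the operators that create hadrons an anomalous dimension $\omega z^2$, and obtained

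$$M^2=4\omega\,(n+L+v) \tag{1}$$

for bosons and fermions with any number of constituents. Their mode equations use the exact AdS metric, for which Einstein's equations allow only a constant dilaton, and the quadratic profile is chosen for its solvability.

Other exactly linear spectra also rely on a metric that is AdS in the frame seen by the hadrons [3–6], or on a metric that changes with $L$ [7]. In backgrounds deformed by the dilaton, linearity has been obtained approximately or asymptotically [8–10]. A single radial tower does not determine the background, because there are isospectral families [11].

Here we determine which backgrounds admit one, two or three exactly linear trajectories, with an anomalous dimension that is an arbitrary function of $z$. The factorization algebra that we use is known. Ferapontov and Veselov [12] classified the factorization chains of magnetic Schrödinger operators on surfaces and showed that long chains require constant curvature. For equal slopes our chains are radial reductions of theirs. Tkachuk [13] used sums of superpotentials to construct potentials with two known levels. Our main step is a converse, namely that the masses alone force the factorization, with no assumption on the slopes. One part of its proof uses analyticity in angular momentum, a standard device in inverse problems (see [14]).

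Section 2 sets up the model and proves this converse. Section 3 obtains the spectra and the allowed backgrounds, and Section 4 contains the conclusions.

## 2. Hadronic modes in asymptotically AdS spaces.

We set the AdS radius to one and write

$$ds^2=f(z)^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2),\qquad f=e^{-A}>0,\qquad 0<z<\infty .$$

Two other coordinates will be useful:

$$dy=dz/f,\qquad dt=f\,dz,$$

with $y-\ln z\to0$ and $t\to0$ at the boundary. The infrared endpoint $y_\infty$ may be finite. A prime, a subscript $y$ and a dot denote derivatives in $z$, $y$ and $t$. For any function $X$,

$$W=\frac Xf+\frac{f'}{2f}\quad\Longrightarrow\quad W^2+W'=\frac{X^2+fX'}{f^2}+\frac{(\sqrt f)''}{\sqrt f}. \tag{2}$$

Every mode equation considered here can be written as $H_\nu\psi=M^2\psi$ in $L^2(dz)$, where

$$H_\nu=-\partial_z^2+\frac{(\nu+\gamma)^2+Q}{f^2}+\frac{(\sqrt f)''}{\sqrt f},\qquad \nu=\nu_0+L\ge0, \tag{3}$$

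and the functions $\gamma(z)$ and $Q(z)$ do not depend on $L$.

**Integer spin.** The modes obey

$$\varphi''-B'\varphi'+(M^2-m_5^2/f^2)\varphi=0,\qquad B=\Phi+(d-1)\ln f,$$

$$m_5^2=\Delta(\Delta-d)+\sigma(z),\qquad \Delta=\Delta_0+L-S+\gamma(z).$$

Here $\Delta_0$ counts the constituents, $d$ is a spin dependent constant, and $\sigma$ is an optional $L$ independent coupling to the background. Setting $\psi=e^{-B/2}\varphi$ and using (2) gives (3), with

$$\nu_0=\Delta_0-S-\tfrac d2,\qquad Q=c^2-fc'-\tfrac{d^2}4+\sigma,\qquad c=\tfrac12(f\Phi'+d\,f'). \tag{4}$$

In exact AdS a logarithmic dilaton only shifts $d$. The model of [1, 2] is therefore $f=z$, $\Phi=\sigma=0$, $\gamma=\omega z^2$ and $d=3-\beta$, where $\beta$ is their spin parameter.

**Spin 1/2.** After the dilaton and the spin connection are scaled out, the chiral components satisfy

$$(\partial_z\mp m/f)\psi_\pm=\mp M\psi_\mp,\qquad m=\nu+\tfrac12+\gamma_F(z).$$

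By (2), $\psi_+$ obeys (3) with

$$\gamma=\gamma_F+\tfrac12(1-f'),\qquad Q=f\gamma'. \tag{5}$$

We keep the derivative of the mass, which is absent from the second order equation of [1, 2]. Their intercept $v=\Delta_0-5/2$ then corresponds to $\nu_0=\Delta_0-7/2$.

**Assumptions.** All profiles are smooth. We call a function $h$ *small* if, for some $\epsilon>0$ and every $j\ge0$, $(z\partial_z)^jh=O(z^\epsilon)$ as $z\to0$. We assume that $f/z-1$, $f\Phi'$, $\gamma$ and $Q$ are small. We also assume that $H_\nu$ is bounded below and take its Friedrichs extension, which selects $\psi\sim z^{\nu+1/2}$.

Three further terms will be used.

* An *Einstein–dilaton background* satisfies
$$\Phi'^2=3(A'^2-A'')=3f''/f, \tag{6}$$
together with $f'=o(f^2)$ and $\Phi'=o(f)$ at infinity. The remaining Einstein equation fixes the dilaton potential [9]. Equation (6) implies $f'\ge1$ and $f\ge z$. The growth conditions hold for AdS and for the usual confining metrics $f\sim\exp(z^\lambda)$, and they imply $\ln f=o(t)$.

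* A model is *non-oscillating* if every real polynomial in $f,\gamma,Q$ and their derivatives is either $\ge0$ for all large $z$ or $\le0$ for all large $z$. By Hardy's theorem [15], this holds whenever the profiles are given at large $z$ by finite expressions in real powers, exponentials and logarithms. It places no restriction on the profiles at intermediate $z$, and we need it only for statements of necessity.

* The first $k$ trajectories are *linear* if the $k$ lowest points of the spectrum of $H_\nu$ are eigenvalues
$$E_n=a_n\nu+b_n,\qquad a_n>0,\qquad n=0,\dots,k-1,$$
for all $\nu$ in a set $\Lambda\subset(\nu_0+\mathbb N)\cap[1,\infty)$ with $\sum_\Lambda1/\nu=\infty$. For example, all sufficiently large even $L$ suffice. The models that we construct are linear for every $\nu\ge0$.

We shall often use the following consequence of the Cauchy–Schwarz inequality:

$$\int^\infty\phi^2\,dz<\infty\quad\Longrightarrow\quad\int^\infty\phi^{-2}\,dz=\infty . \tag{7}$$

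**Factorization.** Given a line $E=a\nu+b$, define

$$w=\tfrac12af^2-\gamma,\qquad r=\gamma^2+Q-bf^2-w^2+fw'. \tag{8}$$

Both functions are small and independent of $\nu$. With $W=(\nu-w)/f+f'/(2f)$ and $D=\partial_z-W$, equation (2) gives

$$H_\nu-E=D^\dagger D+r/f^2 .$$

The solution of $D\chi=0$ is

$$\chi=\sqrt f\,e_\nu,\qquad e_\nu=\exp\Big(\nu y-\int_{-\infty}^yw\,dy\Big),\qquad \chi^2dz\propto\exp\Big(2\int\frac{\nu-w}{f^2}\,dt\Big)dt. \tag{9}$$

**Lemma 1.** *Suppose that $r=0$ and $\chi\in L^2$. Then $\chi$ is the ground state of $H_\nu$. The partner $DD^\dagger+E$ is unitarily equivalent to $H_\nu$ with this state removed, and has the form (3) with*

$$\nu\to\nu+1,\qquad\gamma\to\gamma+f'-1,\qquad Q\to Q-af^2f'+2fw'-ff''. \tag{10}$$

*If $\chi\in L^2$ for arbitrarily large $\nu$, then $w$ is unbounded above.*

*Proof.* The integral $\int dz/\chi^2$ diverges at zero because $\nu\ge0$, and at infinity by (7). Hence there are compactly supported cutoffs $\eta_j\uparrow1$ with $\int\eta_j'^2\chi^2dz\to0$. Thus $\chi$ lies in the kernel of the closure of $D$, and it is the ground state.

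The kernel of $D^\dagger$ is trivial, since $1/\chi\notin L^2$. The polar decomposition of $D$ then gives the unitary equivalence [16]. Adding $-2W'$ to (3) gives (10). The partner has only one self-adjoint realization: it is limit point at zero because $\nu+1\ge1$, and a Schrödinger operator that is bounded below is limit point at infinity [17].

Finally, if $\sup w<\nu$, then $\int^\infty dz/\chi^2=\int^{y_\infty}dy/e_\nu^2$ converges, contrary to (7). ∎

The next lemma is the converse on which the classification rests.

**Lemma 2.** *If the leading trajectory of a non-oscillating model is linear, then $r=0$, and $\chi\in L^2$ for $\nu\in\Lambda$.*

*Proof.* With $\psi=\sqrt f\,e_\nu g$, the equation $H_\nu\psi=E\psi$ becomes

$$(e_\nu^2g_y)_y=r\,e_\nu^2g,\qquad\text{or}\qquad g_{yy}+2(\nu-w)g_y=rg. \tag{11}$$

The regular solution $g_\nu$ is defined by $g_\nu(-\infty)=1$ and

$$\partial_yg_\nu(y)=\int_{-\infty}^y\exp\Big(-2\nu(y-x)+2\int_x^yw\Big)\,r(x)g_\nu(x)\,dx. \tag{12}$$

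Fix $Y<y_\infty$. On $(-\infty,Y]$ the functions $w$ and $r$ are bounded and integrable. Integrating (12) gives a Volterra equation whose kernel is bounded by $C_Y|r(x)|/\mathrm{Re}\,\nu$. Iteration shows that $g_\nu$ is analytic for $\mathrm{Re}\,\nu>1$ and that, uniformly for $y\le Y$,

$$g_\nu=1+O(1/\mathrm{Re}\,\nu),\qquad\partial_yg_\nu=O(1/\mathrm{Re}\,\nu). \tag{13}$$

For real $\nu\to\infty$, equation (12) also gives $2\nu\,\partial_yg_\nu\to r$ uniformly on compact intervals.

For $\nu\in\Lambda$, the function $\psi_\nu=\sqrt f\,e_\nu g_\nu$ is the ground state, so it is positive and square integrable. By hypothesis, $r$ does not change sign beyond some $y_0$.

*Step 1: $r$ vanishes beyond $y_0$.* Suppose that $r\ge0$ there, and that $r>0$ on an interval $[y_1,y_2]$ with $y_0<y_1<y_2$. The case $r\le0$ is identical, with the signs reversed.

For large $\nu\in\Lambda$, the quantity $\nu\,\partial_yg_\nu$ has a positive lower bound on $[y_1,y_2]$, independent of $\nu$. By (11), $e_\nu^2\partial_yg_\nu$ is nondecreasing beyond $y_0$. Hence $\partial_yg_\nu>0$ for all $y\ge y_1$.

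Take two large elements $\lambda<\nu$ of $\Lambda$, and compare $\psi_\lambda$ with $h=e^{-(\nu-\lambda)y}\psi_\nu$. Both are positive and square integrable near $z=\infty$. Their Wronskian is

$$K=\psi_\lambda h'-h\psi_\lambda'=e_\lambda^2\,(g_\lambda\partial_yg_\nu-g_\nu\partial_yg_\lambda).$$

Using (11) for both indices, we find

$$K(y)=-2(\nu-\lambda)\int_{-\infty}^ye_\lambda^2\,g_\lambda\,\partial_yg_\nu\,dy .$$

For $y\ge y_2$, the estimates above bound the integral from below by

$$\frac{C_1e^{2\lambda y_2}-C_2e^{2\lambda y_1}}{\lambda\nu},$$

with positive constants independent of $\lambda$ and $\nu$. This is positive for large $\lambda$, so $K$ stays below a negative constant for $y\ge y_2$. But

$$\big(\arctan(h/\psi_\lambda)\big)'=\frac{K}{h^2+\psi_\lambda^2},$$

and by (7) the integral of the right side diverges. This is impossible for a bounded function. Hence $r=0$ for $y\ge y_0$.

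*Step 2: $\partial_yg_\nu(y_0)=0$ for all large $\nu\in\Lambda$.* The quantity $J=e_\nu^2\partial_yg_\nu$ is now constant beyond $y_0$. If $J\ne0$, then $g_\nu$ is monotone there, and

$$\int\frac{dz}{\psi_\nu^2}=\frac1J\int\frac{dg_\nu}{g_\nu^2}.$$

This must diverge by (7), so $g_\nu\to0$ at $y_\infty$. Consequently

$$g_\nu(y_0)=-\partial_yg_\nu(y_0)\,I(\nu),\qquad I(\nu)=\int_{y_0}^{y_\infty}\frac{e_\nu(y_0)^2}{e_\nu(y)^2}\,dy<\infty .$$

The function $I$ decreases with $\nu$. If this relation held for infinitely many $\nu\in\Lambda$, then by (13) its left side would tend to one and its right side to zero. This proves the claim.

*Step 3: $r$ vanishes everywhere.* The function $\partial_yg_\nu(y_0)$ is bounded and analytic in $\mathrm{Re}\,\nu>1$. By Step 2 its zeros violate the Blaschke condition, since $\sum_\Lambda1/\nu=\infty$. It therefore vanishes identically.

Let $G(y,\nu)$ solve (11) with $G=1$ and $G_y=0$ at $y_0$. For fixed $y<y_0$ it is entire in $\nu$. For $\mathrm{Re}\,\nu\ge C$, with $C$ large, it equals $g_\nu(y)/g_\nu(y_0)$, which is $1+O(1/\mathrm{Re}\,\nu)$. For $\mathrm{Re}\,\nu\le C$ we use

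$$G(y,\nu)=1+\int_y^{y_0}\Big[\int_y^x\frac{e_\nu(x)^2}{e_\nu(x')^2}\,dx'\Big]r(x)\,G(x,\nu)\,dx .$$

Since $x'\le x$, the bracket is bounded uniformly in this half plane, and Gronwall's inequality bounds $G$. Liouville's theorem now gives $G\equiv1$, and (11) gives $r=0$. Thus $g_\nu=1$ and $\chi=\psi_\nu\in L^2$. ∎

**Several trajectories.** The substitution (10) preserves smallness and non-oscillation. If the first $k$ trajectories are linear, we may therefore apply Lemmas 2 and 1 alternately. For $n<k$ this produces superpotentials

$$W_n=\frac{\nu-w_n}f+\frac{f'}{2f},\qquad w_n=\tfrac12a_nf^2-\gamma-nf'. \tag{14}$$

Each $\chi_n=\exp\int W_n\,dz$ is normalizable, each $w_n$ is unbounded above, and

$$W_{n-1}^2-W_{n-1}'+E_{n-1}=W_n^2+W_n'+E_n . \tag{15}$$

Define

$$\delta_n=a_n-a_{n-1},\qquad\mu_n=b_n-b_{n-1},\qquad s_n=w_{n-1}+w_n-f'.$$

The ordering of the levels at large $\nu$ requires $\delta_n\ge0$. From (14),

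$$W_n+W_{n-1}=\frac{2\nu-s_n}f,\qquad W_n-W_{n-1}=\frac{f'}f-\frac{\delta_nf}2 .$$

When these are inserted in (15), all terms containing $\nu$ cancel. What remains is a linear equation:

$$\dot s_n=\tfrac12\delta_ns_n+\mu_n,\qquad s_n(0)=-2n. \tag{16}$$

The superpotential is recovered from

$$w_{n-1}=\tfrac12s_n+f'-\tfrac14\delta_nf^2 . \tag{17}$$

Conversely, suppose that $r=0$ for the line $E_0$, that (16) holds, and that the $\chi_n$ are normalizable. Then Lemma 1 shows that the $E_n$ are the lowest levels.

## 3. Some exact hadronic spectra.

### The leading trajectory

**Theorem 1.** *Take any Einstein–dilaton background and any slope $a=4\omega>0$.*

*(a) For spin 1/2, the anomalous dimension*

$$\gamma_F=\omega f^2+\tfrac12(1-f') \tag{18}$$

*gives, for every $\nu\ge0$, the ground state*

$$M^2=4\omega(\nu+1),\qquad\psi_+=f^{-1/2}e^{(\nu+1)y-\omega t},\qquad\psi_-=\frac{2\omega f}M\,\psi_+ . \tag{19}$$

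*(b) For integer spin with $\sigma=0$, let $F=a^2f^2/4+Q/f^2$, regarded as a function of $t$, with $Q$ given by (4). Define*

$$b_*=a\int_0^\infty e^{-at}F(t)\,dt. \tag{20}$$

*For each $b\ge b_*$, the anomalous dimension*

$$\gamma=\tfrac12af^2-\int_0^te^{a(t-t')}\,[b-F(t')]\,dt' \tag{21}$$

*gives the ground state mass $M^2=a\nu+b$ for every $\nu\ge0$. Its infrared behavior is $\gamma\sim\omega f^2$ precisely when $b=b_*$.*

*In both cases, no other non-oscillating model on this background has a linear leading trajectory of slope $a$.*

*Proof.* (a) Equations (5) and (8) give

$$r=f^2\big(a\gamma-\tfrac14a^2f^2+af'-b\big).$$

If $r=0$, the limit $z\to0$ requires $b=a$. Then $\gamma=\omega f^2+1-f'$, which is (18), and $w=\omega f^2+f'-1$. Equation (9) gives $\psi_+$, and the first order equation gives $\psi_-$. Both are normalizable, because $y\le\ln z$ and $t\ge z^2/2$. Lemma 1 gives existence, and Lemma 2 gives uniqueness.

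(b) The condition $r=0$ reads $\dot w=aw+b-F$, with $w(0)=0$. Its solution gives (21), and can be written as

$$w=w_*+\frac{b-b_*}a\,(e^{at}-1),\qquad w_*=\int_0^\infty e^{-a\tau}F(t+\tau)\,d\tau-\frac{b_*}a .$$

We have $Q/f^2=(c^2-d^2/4)/f^2-\dot c$, with $c=o(f^2)$. Since $d\ln f/dt\to0$, the ratio $f(t+\tau)^2/f(t)^2$ tends to one and is at most $e^{a\tau/2}$ for large $t$. We integrate the $\dot c$ term by parts and use dominated convergence. This shows that the integrals converge and that

$$w_*=\big(\tfrac a4+o(1)\big)f^2 .$$

By (9), $\chi$ is normalizable when $b\ge b_*$. When $b<b_*$ the exponential term dominates and $w\to-\infty$, which Lemmas 1 and 2 exclude. ∎

Neither (18) nor (21) depends on $L$ or on $\Delta_0$. One profile for each spin therefore serves ordinary and exotic hadrons.

In AdS with constant dilaton, $f^2=2t$ and $Q=0$, so $b_*=a/2$. We recover $\gamma=\omega z^2$ and the intercept $v=\Delta_0+\beta/2-1-S$ of [1].

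As a backreacted example, take the confining solution $f=ze^{\xi z^2}$ of [8], which was used for nucleons in [10]. The choice

$$\gamma_F=\omega z^2e^{2\xi z^2}+\tfrac12\big[1-(1+2\xi z^2)e^{\xi z^2}\big]$$

reproduces exactly, for every $\xi\ge0$, the $n=0$ spin 1/2 masses given by (1).

### Two trajectories

**Theorem 2.** *(a) If the first two spin 1/2 trajectories of a non-oscillating model are linear, then $f=z$ and $\gamma_F=\omega z^2$, with $4\omega=a_0$. The whole spectrum is then $M^2=4\omega(n+\nu+1)$.*

*(b) For integer spin, on any Einstein–dilaton background, any two rising lines with $\mu_1>\delta_1>0$ are the first two trajectories for a suitable pair $(\gamma,\sigma)$.*

*(c) On such a background, suppose that $f'/f\to\ell\in[0,\infty]$ as $z\to\infty$. Two parallel lines with spacing $\mu_1>0$ can be realized if $\mu_1>\ell^2$. They cannot be realized by a non-oscillating model if $\mu_1<\ell^2$.*

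*Proof.* (a) The calculation of $r$ in Theorem 1(a) does not use (6), so $w_0=a_0f^2/4+f'-1$. Put $\rho=f^2$, so that $\dot\rho=2f'$. Equation (17) gives $s_1=a_1\rho/2-2$. Since $\dot\rho(0)=2$, equation (16) becomes

$$\dot\rho=2+\tfrac12\delta_1\rho .$$

If $\delta_1>0$, the solution grows exponentially and $z=\int dt/\sqrt\rho$ has a finite range, which is excluded. Hence $\rho=2t$, that is, $f=z$. The potential is then a radial oscillator with the stated spectrum.

(b) The solution of (16) is

$$s_1=-2+\frac{2(\mu_1-\delta_1)}{\delta_1}\big(e^{\delta_1t/2}-1\big).$$

Equations (17) and (14) determine $\gamma$. The condition $r=0$ determines $Q$, and hence $\sigma$. Because $\ln f=o(t)$, both $w_0/f^2$ and $w_1/f^2$ tend to infinity. By (9), both $\chi_0$ and $\chi_1$ are normalizable.

(c) Now $s_1=\mu_1t-2$, and $\gamma,\sigma$ are determined in the same way. We find

$$\chi_0^2\,dz\propto\exp\Big(\int(2\nu+2-\mu_1t)\,dy\Big)dy,\qquad\chi_1\propto f\chi_0 .$$

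The first expression is integrable because $t\to\infty$. L'Hôpital's rule gives $t/f\to1/\ell$, so

$$(\ln\chi_1^2)'=\frac{f'}f+\frac{2\nu+2-\mu_1t}f\ \longrightarrow\ \ell-\frac{\mu_1}\ell .$$

Thus $\chi_1$ is normalizable for $\mu_1>\ell^2$ and is not normalizable for $\mu_1<\ell^2$. ∎

In (a), the equality of the radial and orbital slopes is a conclusion. In (c), the confining metrics $f\sim\exp(z^\lambda)$ with $\lambda>1$ have $\ell=\infty$, so on them the first two trajectories cannot be both linear and parallel.

### Three trajectories

**Theorem 3.** *Suppose that the first three trajectories of a non-oscillating model (3) are linear, with arbitrary slopes and intercepts. Then the slopes have a common value $a$, the number $\kappa^2=b_1-\tfrac12(b_0+b_2)$ is nonnegative, and*

$$f=\frac{\sinh\kappa z}\kappa,\qquad\gamma=\tfrac12af^2-w,\qquad Q=w^2-\gamma^2-fw'+b_0f^2, \tag{22}$$

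*where*

$$w=\Big(1+\frac{\mu}{2\kappa^2}\Big)(\cosh\kappa z-1),\qquad\mu=b_1-b_0 .$$

*For $\kappa=0$ these formulas mean $f=z$ and $w=\mu z^2/4$.*

*Conversely, for $\mu>0$ and every $\nu\ge0$, the discrete spectrum of (22) is*

$$M_n^2=a\nu+b_0+\mu n-\kappa^2n(n-1),\qquad0\le n<N=\frac\mu{2\kappa^2}+\frac12 . \tag{23}$$

*For $\kappa>0$ a continuum begins at $M_c^2=a\nu+b_0+\kappa^2N^2$.*

*Proof.* Put $\rho=f^2$ again. Equation (14) gives

$$\dot\rho=\tfrac12(\delta_1+\delta_2)\rho+s_1-s_2 . \tag{24}$$

Together with (16), this is a linear system with constant coefficients. Hence $\rho$, $s_1$ and $s_2$ are sums of polynomials in $t$ times exponentials with nonnegative exponents. So are the functions

$$w_{n-1}=\tfrac12(s_n+\dot\rho)-\tfrac14\delta_n\rho,\qquad n=1,2. \tag{25}$$

Since $w_0$ is unbounded above, $t$ has infinite range. Since $z=\int dt/\sqrt\rho$ also has infinite range, $\rho$ contains no growing exponential. Thus $\rho$ is a polynomial. It vanishes at zero and is positive afterwards, so it is nonconstant and tends to $+\infty$.

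Suppose that $\delta_1$ and $\delta_2$ are both positive. By (16), $s_1-s_2$ is a constant plus pure exponentials. By (24), it is a nonconstant polynomial. This is a contradiction.

Suppose that exactly one of them, $\delta_n$, is positive. The other function $s$ is then a polynomial. By (24), $s_n$ is a polynomial too, and by (16) it must be constant. Equation (25) now gives $w_{n-1}\to-\infty$, again a contradiction.

Therefore $\delta_1=\delta_2=0$. Equations (16) and (24) give $\dot\rho=2+(\mu_1-\mu_2)t$, so $\rho=2t+\kappa^2t^2$. Positivity requires $\kappa^2\ge0$. Integrating $dt=\sqrt\rho\,dz$ gives $t=(\cosh\kappa z-1)/\kappa^2$. Equation (17) and the condition $r=0$ then give (22).

For the converse, the case $\kappa=0$ is a radial oscillator. For $\kappa>0$, equation (14) reads

$$W_n=\kappa\,\frac{p-\alpha\cosh\kappa z}{\sinh\kappa z},\qquad p=\nu+N+\tfrac12,\qquad\alpha=N-n .$$

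This is the Pöschl–Teller chain, for which

$$W_n^2\pm W_n'=\kappa^2\alpha^2+\kappa^2\,\frac{p^2+\alpha^2\pm\alpha-p(2\alpha\pm1)\cosh\kappa z}{\sinh^2\kappa z}.$$

Thus (15) holds for every $n$, with $E_n=M_c^2-\kappa^2(N-n)^2$, which is (23). Since $\chi_n\sim e^{-\kappa\alpha z}$, Lemma 1 applies as long as $n<N$.

At the first $n\ge N$ we have $-1<\alpha\le0$. Let $\tilde D=\partial_z-\kappa p(2\alpha+1)/\sinh\kappa z$. The remaining partner equals

$$M_c^2+\tilde D^\dagger\tilde D+\frac{\kappa^2\alpha(\alpha+1)(1-4p^2)}{\sinh^2\kappa z}\ \ge\ M_c^2 ,$$

so there are no further levels below $M_c^2$. The potential tends to $M_c^2$ at infinity, which locates the continuum. ∎

Einstein's equations were not used in this proof, but the resulting metric solves them. Equation (6) gives $\Phi=\sqrt3\,\kappa z$, up to a sign and a constant. This geometry interpolates between AdS and a linear dilaton throat, and belongs to the family studied in [18]. Three masses at the same $L$ fix its dilaton:

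$$\Phi'^2=\tfrac32\,\big(2M_1^2-M_0^2-M_2^2\big). \tag{26}$$

If (1) holds for $n=0,1,2$, then $\kappa=0$ and $\mu=a=4\omega$. Equation (22) reduces to

$$f=z,\qquad\gamma=\omega z^2,\qquad Q=(b_0-2\omega)z^2 .$$

The last term only adds a constant to $M^2$. **The ansatz of [1, 2] is therefore the only non-oscillating model (3) with the spectrum (1), apart from that constant.** In particular, no such model has an Einstein–dilaton background with a nonconstant dilaton.

The theorem also covers the spin trajectories of [3, 9], for which $m_5=0$ and $B=\Phi+(2S-1)\ln f$. By (2), that equation has the form (3) with $\nu=S$ and the profiles

$$\tilde f=f/f',\qquad\tilde\gamma=\tfrac12(\tilde f\Phi'+\tilde f'-1),\qquad\tilde Q=-\tilde f\tilde\gamma' .$$

If these do not oscillate, three linear trajectories force $f=(2/\kappa)\tanh(\kappa z/2)$. For $\kappa>0$ this contradicts $f''\ge0$. For $\kappa=0$ the dilaton is constant and there are no bound states. Hence, in that framework, no single non-oscillating Einstein–dilaton background makes the first three spin trajectories exactly linear.

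Table 1 collects the results for orbital trajectories.

**Table 1.** Backgrounds that admit exactly linear trajectories. The restrictions refer to non-oscillating models.

| Linear trajectories | Spin 1/2 | Integer spin |
|---|---|---|
| $n=0$ | Every Einstein–dilaton background | Every Einstein–dilaton background, with $\sigma=0$ |
| $n=0,1$ | AdS only | Every Einstein–dilaton background, with suitable $\sigma$; parallel only if $\ell^2\le\mu_1$ |
| $n=0,1,2$ | AdS only | AdS or $f=\sinh(\kappa z)/\kappa$; always parallel |

## 4. Conclusions.

A scale dependent anomalous dimension gives exactly linear leading trajectories on backgrounds that solve Einstein's equations, for any number of constituents. The radial excitations restrict the geometry. A second linear baryon trajectory selects AdS. A third linear integer spin trajectory leaves only AdS and the linear dilaton solution (22). Equally spaced trajectories with equal radial and orbital slopes then select the quadratic anomalous dimension that Vega and Schmidt postulated.

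The statements of necessity assume an infinite range of $z$, a power law approach to AdS, non-oscillating infrared profiles, and an anomalous dimension independent of $L$. They constrain the metric that multiplies the mass term, which is the string frame metric in models where hadrons couple to it. They concern exact linearity and do not exclude good approximate fits. We have not determined what happens for profiles that oscillate indefinitely, or for anomalous dimensions that grow like $\ln L$.
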